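\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cNb}{\overline{\mathcal N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dd}{\mathrm d}
\newcommand{\deq}{\coloneqq}
\newcommand{\HS}{\mathrm{HS}}

\title{Short Proofs of the Sharp Gaussian Divergence\\ and Bernstein--Markov Inequalities}
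\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of two dimension-free inequalities of Chen,
Chewi, Lu, and Zhang, and improve their constants. The first concerns the
Gaussian divergence: for $p\geq2$,
\[
 \norm{\delta V}_{L^p(\gamma_d)}
 \leq\sqrt p\,\abs{\E V}+24p\,\norm{DV}_{L^p(\gamma_d;\HS_d)}\,.
\]
We write $\delta V$ as the conditional expectation of an explicit It\^o integral
and estimate the integrand by applying It\^o's formula to one quadratic
expression. No obstacle problem, weak-type estimate, interpolation, or Riesz
transform is needed.

The second concerns polynomials: for $p\geq2$,
\[
 \norm{DP}_{L^p(\gamma_d;\R^d)}
 \leq\frac{\sqrt{2e\deg P}}{m_p}\,\norm P_{L^p(\gamma_d)}\,,
\]
where $m_p$ is the $L^p$ norm of a standard Gaussian. It follows from the
log-convexity of a complex Gaussian moment. The argument treats all polynomials
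at once and removes a factor $2$ from the known bound.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\gamma_d$ be the standard Gaussian measure on $\R^d$, and let
$D=(D_1,\dots,D_d)$ be the gradient. To a vector field $V:\R^d\to\R^d$ we
associate the matrix $DV\deq(D_jV_i)_{i,j=1}^d$, the mean
$\E V\deq\int V\,\dd\gamma_d$, and the Gaussian divergence
\[
 \delta V(x)\deq x\cdot V(x)-\operatorname{tr}DV(x)\,.
\]
The operator $\delta$ is adjoint to $D$ with respect to $\gamma_d$; in Malliavin
calculus it is called the Skorokhod integral. The space of $d\times d$ matrices
with the Hilbert--Schmidt norm is denoted by $\HS_d$, and
$m_p\deq(\E\abs g^p)^{1/p}$ for a standard real Gaussian $g$.

We give new proofs of both main theorems of Chen, Chewi, Lu, and Zhang
\cite{CCLZ}, in the following slightly stronger form.

\begin{theorem}[Sharp divergence inequality]\label{thm:main}
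Let $d\geq1$ and $p\geq2$. Every $V\in W^{1,p}(\gamma_d;\R^d)$ satisfies
\begin{equation}\label{eq:main}
 \norm{\delta V}_{L^p(\gamma_d)}
 \leq\sqrt p\,\abs{\E V}+24p\,\norm{DV}_{L^p(\gamma_d;\HS_d)}\,.
\end{equation}
Conversely, if \eqref{eq:main} holds for all such $V$ with coefficients
$\alpha,\beta\geq0$ in place of $\sqrt p$ and $24p$, then
$\alpha\geq\sqrt{p/e}$ and $\beta\geq p/e$.
\end{theorem}

\begin{theorem}[Bernstein--Markov inequality]\label{thm:BM}
Let $d,n\geq1$ and $p\geq2$. Every polynomial $P:\R^d\to\R$ with $\deg P\leq n$
satisfies
\begin{equation}\label{eq:BM}
 \norm{DP}_{L^p(\gamma_d;\R^d)}
 \leq\frac{\sqrt{2en}}{m_p}\,\norm P_{L^p(\gamma_d)}
 \leq e\sqrt{\frac{2n}p}\,\norm P_{L^p(\gamma_d)}\,.
\end{equation}
\end{theorem}

In \cite{CCLZ}, the constant in \eqref{eq:main} is $48$, and \eqref{eq:BM}
carries an additional factor $2$ unless $p$ is an even integer or $P$ is even or
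odd. No result of \cite{CCLZ} is used in our proofs.

\subsection{The divergence inequality and its consequences}

With an unspecified constant depending on $p$, the bound \eqref{eq:main} is a
classical consequence of Meyer's inequalities \cite{Meyer}; see
\cite[Proposition~1.5.8]{Nualart}. Two applications of the optimal first-order
Riesz transform estimate give a constant of order $p^2$, as explained in
\cite[Section~3.4]{CCLZ}. The difficulty is to reach order $p$.

The proof in \cite{CCLZ} goes through the operator $D^2\cN^{-1}$, where
$\cN\deq\delta D$. Following Ouyang, Spector, and Stockdale \cite{OSS}, it solves
an obstacle problem to obtain a Calder\'on--Zygmund decomposition. The Bochner
identity and the vanishing of Sobolev Hessians on zero sets turn this into a
weak-type $(1,1)$ bound. Marcinkiewicz interpolation, a resolvent identity, and
duality then yield \eqref{eq:main}. The first step has since been revisited.
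Guti\'errez and Manfredi \cite{GM} give a direct obstacle proof for Gaussian
Riesz transforms, and Ba\~nuelos, Hormozi, and Volberg \cite{BHV} obtain the
decomposition for general positive semigroups from the Br\'ezis--Strauss theory.
These approaches still solve a nonlinear problem at each height, and reach $L^p$
only through the weak-type endpoint.

Our argument is linear and stays in $L^p$. Let $W$ be a Brownian motion in
$\R^d$. We construct an explicit adapted process $L$ for which
\begin{equation}\label{eq:overview}
 \begin{gathered}
 \delta V(W_1)=W_1\cdot\E V
   +2\,\E\Bigl[\int_0^1L_t\cdot\dd W_t\Bigm|W_1\Bigr]\,,\\
 \Bigl\lVert\Bigl(\int_0^1\abs{L_t}^2\,\dd t\Bigr)^{1/2}\Bigr\rVert_p
 \lesssim\sqrt p\,\norm{DV}_p\,.
 \end{gathered}
\end{equation}
The identity is integration by parts, and the estimate comes from It\^o's
formula. The Burkholder--Davis--Gundy inequality for the outer integral
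contributes one more factor $\sqrt p$, and \eqref{eq:main} follows. This route
does not recover the weak-type $(1,1)$ bound of \cite{CCLZ}, which is of
independent interest.

Representing a singular integral as the conditional expectation of a stochastic
integral is an idea of Gundy and Varopoulos \cite{GV}. It was applied to
first-order Gaussian Riesz transforms by Gundy \cite{Gundy} and Arcozzi
\cite{Arcozzi}, and to second-order Euclidean ones, using space-time Brownian
motion, by Ba\~nuelos and M\'endez-Hern\'andez \cite{BM}. Those proofs use a
martingale transform, whereas our integral is iterated. To build $L$, we use a
known device that writes the terminal value of a martingale as the time integral
of an adapted process; see \cite{BZ}. We have not found \eqref{eq:overview} in
the literature.

Gaussian randomization also recovers the Hilbert-valued form of the inequality,
\cite[Corollary~1.4]{CCLZ}.

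\begin{corollary}[Hilbert targets]\label{cor:Hilbert}
Let $\cH$ be a finite-dimensional real Hilbert space, let $p\geq2$, and let
$V\in W^{1,p}(\gamma_d;\cH^d)$. With $\delta$ acting on each $\cH$-coordinate,
\[
 \norm{\delta V}_{L^p(\gamma_d;\cH)}
 \leq\sqrt p\,\norm{\E V}_{\cH^d}
   +24p\,\norm{DV}_{L^p(\gamma_d;\cH^{d\times d})}\,.
\]
\end{corollary}

\subsection{The Bernstein--Markov inequality}

For $d=1$, a bound of order $\sqrt{n/p}$ goes back to Freud \cite{Freud}.
Eskenazis and Ivanisvili \cite{EI} asked whether the growth $\sqrt n$ persists
uniformly in $d$, and proved a bound with a larger power of $n$. Kosov
\cite{Kosov} answered the question for even integers $p$, and \cite{CCLZ}
answered it for all $p\geq2$.

We keep the reduction of \cite{CCLZ}, in which Cauchy's formula derives
\eqref{eq:BM} from the estimate
\begin{equation}\label{eq:rotation}
 \norm{P(X\cosh s+iY\sinh s)}_p\leq(\cosh2s)^{n/2}\,\norm{P(X)}_p
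\end{equation}
for independent $X,Y\sim\gamma_d$. There, \eqref{eq:rotation} is first proved for
homogeneous $P$, by a moment recursion for local branches of $P^{p/2}$ in the Fock
space and a Bessel series. Homogenization in auxiliary variables extends it to
even and odd polynomials, and splitting by parity costs the factor $2$.

We replace these steps by one observation: the moment
$\E(1+\abs{P(X\cosh s+iY\sinh s)}^2)^{p/2}$ is a log-convex function of
$\log\cosh2s$. Its growth rate is therefore largest at infinity, where the degree
controls it. This is the logic of Hadamard's three circles theorem, and we verify
log-convexity by Cauchy--Schwarz, as in the method of Agmon and Nirenberg
\cite{AN}. The use of local holomorphic powers is borrowed from \cite{CCLZ}; in
our argument they are taken only of functions that do not vanish.

\paragraph{AI usage.}
This paper was written by an AI model, Claude. The authors of \cite{CCLZ} were
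not involved in it.

\section{Preliminaries}

\subsection{Notation and conventions}

The symbol $\abs\cdot$ is the Euclidean norm of a vector and the
Hilbert--Schmidt norm of a matrix, and $\ip\cdot\cdot$ is the Hilbert--Schmidt
inner product. We abbreviate $L^p$ norms to $\norm\cdot_p$. The space
$W^{1,p}(\gamma_d;\R^d)$ consists of the fields $V\in L^p(\gamma_d;\R^d)$ whose
weak derivative lies in $L^p(\gamma_d;\HS_d)$. By cutoff and mollification,
$C_{\rm c}^\infty(\R^d;\R^d)$ is dense in it. For $V$ in this space, $\delta V$ is
a locally integrable function, and
\begin{equation}\label{eq:adjoint}
 \int f\,\delta V\,\dd\gamma_d=\int Df\cdot V\,\dd\gamma_d\,,
 \qquad f\in C_{\rm c}^\infty(\R^d)\,.
\end{equation}
We also use the standard bounds
\begin{equation}\label{eq:mp}
 \sqrt{p/e}\leq m_p\leq\sqrt p\,,\qquad p\geq2\,,
\end{equation}
which are checked in Appendix~\ref{app:tools}.

\subsection{Stochastic calculus}

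Let $(W_t)_{0\leq t\leq1}$ be a standard Brownian motion in $\R^d$ with its usual
filtration $(\cF_t)$, so that $W_1\sim\gamma_d$. If $\varphi$ and all its
derivatives are bounded, It\^o's formula for the solution
$(t,x)\mapsto\E\varphi(x+W_{1-t})$ of the backward heat equation gives Clark's
formula
\begin{equation}\label{eq:Clark}
 \E[\varphi(W_1)\mid\cF_t]
 =\E\varphi(W_1)+\int_0^t\E[D\varphi(W_1)\mid\cF_s]\cdot\dd W_s\,.
\end{equation}
Combined with the It\^o isometry, this yields the integration by parts rule
\begin{equation}\label{eq:IBP}
 \E\Bigl[\varphi(W_1)\int_0^Th_t\cdot\dd W_t\Bigr]
 =\int_0^T\E[D\varphi(W_1)\cdot h_t]\,\dd t
\end{equation}
for $T\leq1$ and progressively measurable $h$ with
$\E\int_0^T\abs{h_t}^2\,\dd t<\infty$.

We need two classical martingale inequalities. Doob's inequality states that
$\norm{\sup_{t\leq1}\abs{A_t}}_p\leq\frac p{p-1}\norm{A_1}_p$ for a continuous
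martingale $A$ in a Euclidean space and $p>1$. The other is the following, in
which $[M]$ is the quadratic variation of $M$.

\begin{lemma}[Burkholder--Davis--Gundy inequality]\label{lem:BDG}
Let $M$ be a real continuous local martingale with $M_0=0$. Then
\[
 \norm{M_T}_r\leq\kappa_r\,\norm{[M]_T^{1/2}}_r\,,
 \qquad
 \kappa_r\deq
 \begin{cases}
  \sqrt2\,,&1\leq r\leq2\,,\\
  2\sqrt{r-1}\,,&r>2\,.
 \end{cases}
\]
In particular, $\kappa_p\leq2\sqrt{p-1}$ and $\kappa_{p/2}\leq\sqrt{2(p-1)}$ for
$p\geq2$.
\end{lemma}

The optimal constants are due to Davis \cite{Davis}, and Carlen and Kr\'ee
\cite{CK} showed that they are at most $2\sqrt r$. Appendix~\ref{app:tools}
contains a short proof of the version above.

\section{Proof of the divergence inequality and its consequences}

Fix $p\geq2$ and, until Section~\ref{sec:conclusion}, a field
$V\in C_{\rm c}^\infty(\R^d;\R^d)$. Consider the matrix-valued martingale
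\[
 A_t\deq\E[DV(W_1)\mid\cF_t]\,,\qquad A^*\deq\sup_{0\leq t\leq1}\abs{A_t}\,.
\]
By \eqref{eq:Clark},
\begin{equation}\label{eq:V-A}
 V(W_1)-\E V=\int_0^1A_t\,\dd W_t\,,
 \qquad
 \dd A_t=\sum_{k=1}^d\sigma_t^k\,\dd W_t^k\,,
\end{equation}
where $A$ and the matrices $\sigma^k$ are bounded. Put
$\abs{\sigma_t}^2\deq\sum_k\abs{\sigma_t^k}^2$. For $0\leq t<1$, define
\[
 K_t\deq(1-t)\int_0^t\frac{A_s}{(1-s)^2}\,\dd s\,,
 \qquad
 H_t\deq\frac{\dd K_t}{\dd t}\,,
 \qquad
 L_t\deq\int_0^tH_s\,\dd W_s\in\R^d\,.
\]
Thus $K_t$ is a weighted integral of the past values of $A$, with total weight
$t$. All that we use about it is
\begin{equation}\label{eq:K}
 K_0=0\,,\qquad(1-t)H_t=A_t-K_t\,,\qquad\abs{K_t}\leq A^*\,.
\end{equation}
In words, $K$ moves toward $A$ at the speed that would close the gap at time $1$.

The proof has three steps.
\begin{enumerate}
\item \emph{Energy estimate.} Section~\ref{sec:energy} bounds
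$\int_0^1\abs{L_t}^2\,\dd t$ in terms of $A^*$.
\item \emph{Representation.} Section~\ref{sec:representation} proves the identity
in \eqref{eq:overview}.
\item \emph{Conclusion.} Section~\ref{sec:conclusion} combines the two and
removes the smoothness assumption.
\end{enumerate}

\subsection{The energy estimate}\label{sec:energy}

\begin{proposition}[Energy of $L$]\label{prop:energy}
One has
\[
 \Bigl\lVert\Bigl(\int_0^1\abs{L_t}^2\,\dd t\Bigr)^{1/2}\Bigr\rVert_p
 \leq6\sqrt{p-1}\,\norm{A^*}_p\,.
\]
\end{proposition}

\begin{proof}
Fix $T<1$. On $[0,T]$ the process $H$ is bounded, so all the quantities below
have finite moments of every order. It\^o's formula and \eqref{eq:K} give
\begin{alignat*}{2}
 \dd\bigl((1-t)\abs L^2\bigr)
 &=\bigl((1-t)\abs H^2-\abs L^2\bigr)\,\dd t
 &&+2L\cdot(A-K)\,\dd W\,,\\
 \dd\bigl(\tfrac12\abs{A-K}^2\bigr)
 &=\bigl(\tfrac12\abs\sigma^2-(1-t)\abs H^2\bigr)\,\dd t
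 &&+\ip{A-K}{\dd A}\,,\\
 \dd\bigl(-\abs A^2\bigr)
 &=-\abs\sigma^2\,\dd t
 &&-2\ip A{\dd A}\,.
\end{alignat*}
When these are added, the terms in $H$ cancel. Set
\begin{gather*}
 \Psi_t\deq(1-t)\abs{L_t}^2+\tfrac12\abs{A_t-K_t}^2-\abs{A_t}^2\,,
 \qquad
 S\deq\int_0^T\bigl(\abs{L_t}^2+\tfrac12\abs{\sigma_t}^2\bigr)\,\dd t\,,\\
 M_t\deq\int_0^t2L_s\cdot(A_s-K_s)\,\dd W_s-\int_0^t\ip{A_s+K_s}{\dd A_s}\,.
\end{gather*}
Since $\Psi_0=-\frac12\abs{A_0}^2\leq0$ and $-\Psi_T\leq\abs{A_T}^2$, we obtain
\begin{equation}\label{eq:S}
 S=\Psi_0-\Psi_T+M_T\leq(A^*)^2+M_T\,.
\end{equation}

The martingale $M$ is in turn controlled by $S$. By Cauchy--Schwarz,
\[
 \frac{\dd[M]}{\dd t}
 \leq\bigl(2\abs{A-K}\,\abs L+\abs{A+K}\,\abs\sigma\bigr)^2
 \leq\bigl(\abs{A-K}^2+\abs{A+K}^2\bigr)\bigl(4\abs L^2+\abs\sigma^2\bigr)\,.
\]
The first factor on the right equals $2\abs A^2+2\abs K^2\leq4(A^*)^2$. Hence
$[M]_T\leq16(A^*)^2S$.

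Write $a\deq\norm{A^*}_p$ and $z\deq\norm{S^{1/2}}_p<\infty$. Take $L^{p/2}$
norms in \eqref{eq:S}, and apply Lemma~\ref{lem:BDG} and H\"older's inequality:
\[
 z^2\leq a^2+\kappa_{p/2}\,\norm{4A^*S^{1/2}}_{p/2}
    \leq a^2+4\sqrt{2(p-1)}\,az\,.
\]
Solving this quadratic inequality gives
\[
 z\leq\bigl(\sqrt{8(p-1)}+\sqrt{8(p-1)+1}\bigr)\,a
  \leq(\sqrt8+3)\sqrt{p-1}\,a\leq6\sqrt{p-1}\,a\,.
\]
Since $\int_0^T\abs{L_t}^2\,\dd t\leq S$, the claim follows on letting
$T\uparrow1$.
\end{proof}

\subsection{The divergence as a conditional expectation}\label{sec:representation}

By Proposition~\ref{prop:energy}, the integral $I\deq\int_0^1L_t\cdot\dd W_t$ is
well defined in $L^2$.

\begin{proposition}[Representation]\label{prop:representation}
Let $V_0\deq V-\E V$. Then $\delta V_0(W_1)=2\,\E[I\mid W_1]$ almost surely.
\end{proposition}

\begin{proof}
By \eqref{eq:K}, the integral $\int_0^1(1-t)H_t\,\dd t$ converges absolutely and
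equals $\int_0^1(A_t-K_t)\,\dd t$. Integrating by parts, with $K$ bounded and
$K_0=0$, shows that it also equals $\int_0^1K_t\,\dd t$. Adding the two
expressions gives
\begin{equation}\label{eq:average}
 2\int_0^1(1-t)H_t\,\dd t=\int_0^1A_t\,\dd t\,.
\end{equation}

Let $f\in C_{\rm c}^\infty(\R^d)$, and evaluate $f$ and its derivatives at $W_1$.
Apply \eqref{eq:IBP} first to $f$ and then to each $D_if$:
\[
 \E[fI]=\int_0^1\E[Df\cdot L_s]\,\dd s
 =\int_0^1\!\!\int_0^s\E\ip{D^2f}{H_t}\,\dd t\,\dd s
 =\E\Bigl\langle D^2f,\int_0^1(1-t)H_t\,\dd t\Bigr\rangle\,.
\]
Fubini's theorem applies because $(1-t)H_t$ is bounded. On the other hand,
\eqref{eq:adjoint}, \eqref{eq:V-A}, and \eqref{eq:IBP} give
\[
 \E[f\,\delta V_0(W_1)]
 =\E\Bigl[Df\cdot\int_0^1A_t\,\dd W_t\Bigr]
 =\E\Bigl\langle D^2f,\int_0^1A_t\,\dd t\Bigr\rangle\,.
\]
By \eqref{eq:average}, the second quantity is twice the first. As $f$ is
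arbitrary, the proposition follows.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

\begin{proof}[Proof of \eqref{eq:main}]
Let $V\in C_{\rm c}^\infty(\R^d;\R^d)$. Conditional expectation contracts $L^p$,
so Proposition~\ref{prop:representation} gives
$\norm{\delta V_0}_p\leq2\norm I_p$. By Lemma~\ref{lem:BDG},
Proposition~\ref{prop:energy}, and Doob's inequality, in that order,
\[
 \norm{\delta V_0}_p
 \leq2\cdot2\sqrt{p-1}\cdot6\sqrt{p-1}\cdot\frac p{p-1}\,\norm{A_1}_p
 =24p\,\norm{DV}_p\,.
\]
The remaining term $\delta(\E V)=x\cdot\E V$ has norm
$m_p\abs{\E V}\leq\sqrt p\,\abs{\E V}$. This proves \eqref{eq:main} for
$V\in C_{\rm c}^\infty(\R^d;\R^d)$.

For general $V$, choose smooth compactly supported fields $V^{(k)}\to V$ in
$W^{1,p}(\gamma_d;\R^d)$. Along a subsequence, $V^{(k)}$ and $DV^{(k)}$ converge
almost everywhere, and hence $\delta V^{(k)}\to\delta V$ almost everywhere.
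Fatou's lemma gives \eqref{eq:main} for $V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Hilbert}]
We use the Marcinkiewicz--Zygmund argument. Let $G$ be a standard Gaussian vector
in $\cH$. For a linear map $T$ from $\cH$ to a Euclidean space, with rows $T_i$,
the triangle inequality in $L^{p/2}$ gives
\[
 \norm{TG}_p^2\leq\sum_i\norm{T_i\cdot G}_p^2=m_p^2\,\abs T^2\,.
\]
Apply \eqref{eq:main} to the field with components $G\cdot V_i$, whose divergence
is $G\cdot\delta V$, and take the $L^p$ norm in $G$. The left side becomes
$m_p\norm{\delta V}_p$. By the last display, the right side is at most
$m_p(\sqrt p\,\norm{\E V}_{\cH^d}+24p\,\norm{DV}_p)$. Divide by $m_p$.
\end{proof}

\section{Proof of the Bernstein--Markov inequality}

Fix $p\geq2$ and a polynomial $P$ of degree at most $n$, extended holomorphically
to $\C^d$. For independent $X,Y\sim\gamma_d$ and $t\geq0$, let
\[
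 Z_t\deq\sqrt{\frac{e^t+1}2}\,X+i\sqrt{\frac{e^t-1}2}\,Y\,.
\]
Then $Z_0=X$, and $Z_t$ has the law of $X\cosh s+iY\sinh s$ when $e^t=\cosh2s$.
Put
\[
 q\deq\frac p2\geq1\,,\qquad\Phi\deq(1+\abs P^2)^q\,,\qquad
 F(t)\deq\E\Phi(Z_t)\,.
\]
There are again three steps.
\begin{enumerate}
\item \emph{Differentiation.} Section~\ref{sec:flow} computes $F'$ and $F''$.
\item \emph{Log-convexity.} Section~\ref{sec:convexity} shows that
$(F')^2\leq FF''$ and deduces \eqref{eq:rotation}.
\item \emph{Gradient estimate.} Section~\ref{sec:Cauchy} applies Cauchy's
formula.
\end{enumerate}

\subsection{Differentiating complex Gaussian moments}\label{sec:flow}

For $z=x+iy\in\C^d$, write
$\partial_j\deq\frac12(\partial_{x_j}-i\partial_{y_j})$ and
$\bar\partial_j\deq\frac12(\partial_{x_j}+i\partial_{y_j})$. The
Ornstein--Uhlenbeck operator has a holomorphic and an antiholomorphic version,
\[
 \cN\deq\sum_{j=1}^d(z_j\partial_j-\partial_j^2)\,,
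 \qquad
 \cNb\deq\sum_{j=1}^d(\bar z_j\bar\partial_j-\bar\partial_j^2)\,.
\]

\begin{lemma}[Two generators]\label{lem:flow}
Let $\varphi:\C^d\to\C$ be smooth in the real sense, with derivatives of all
orders of polynomial growth. For $t>0$,
\[
 \frac{\dd}{\dd t}\,\E\varphi(Z_t)=\E[\cN\varphi(Z_t)]=\E[\cNb\varphi(Z_t)]\,.
\]
In particular, $F'(t)=\E[\cN\Phi(Z_t)]$ and $F''(t)=\E[\cNb\cN\Phi(Z_t)]$.
\end{lemma}

\begin{proof}
All functions are evaluated at $Z_t$. Each of the $2d$ real coordinates of $Z_t$
has a variance with derivative $e^t/2$, so the heat equation gives
\[
 \frac{\dd}{\dd t}\,\E\varphi
 =\frac{e^t}4\,\E[(\Delta_x+\Delta_y)\varphi]
 =e^t\sum_j\E[\bar\partial_j\partial_j\varphi]\,.
\]
For $\psi\deq\partial_j\varphi$, Gaussian integration by parts in $x_j$ and $y_j$
gives
\[
 \E[z_j\psi]
 =\frac{e^t+1}2\,\E[\partial_{x_j}\psi]+i\,\frac{e^t-1}2\,\E[\partial_{y_j}\psi]
 =\E[\partial_j\psi]+e^t\,\E[\bar\partial_j\psi]\,.
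\]
Summing over $j$ proves the identity for $\cN$, and complex conjugation gives the
one for $\cNb$. Apply the former to $\Phi$ and the latter to $\cN\Phi$.
\end{proof}

\subsection{Log-convexity and complex rotations}\label{sec:convexity}

If $v$ is holomorphic, then $\partial_j\bar v=0$, and therefore
\begin{equation}\label{eq:square}
 \cN\abs v^2=\bar v\,\cN v\,,\qquad\cNb\cN\abs v^2=\abs{\cN v}^2\,.
\end{equation}
Near any point, $\Phi$ agrees to high order with a sum of such squares. This
leads to the following inequality.

\begin{lemma}[Pointwise Cauchy--Schwarz inequality]\label{lem:pointwise}
On $\C^d$, the function $\cNb\cN\Phi$ is real and
$\abs{\cN\Phi}^2\leq\Phi\,\cNb\cN\Phi$.
\end{lemma}

\begin{proof}
Fix $z_0\in\C^d$ and put $w\deq P(z_0)$. Since $1+\bar wP(z_0)>0$, the functions
\[
 h\deq\frac{(1+\bar wP)^q}{(1+\abs w^2)^{q/2}}\,,
 \qquad
 u\deq\frac{P-w}{1+\bar wP}
\]
are holomorphic near $z_0$, with the principal branch of the power, and
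$u(z_0)=0$. Lagrange's identity
$(1+\abs w^2)(1+\abs P^2)=\abs{1+\bar wP}^2+\abs{P-w}^2$ and the binomial
expansion give
\[
 \Phi=\abs h^2\,(1+\abs u^2)^q
 =\abs h^2+q\,\abs{hu}^2+\frac{q(q-1)}2\,\abs{hu^2}^2+R\,.
\]
Here $R$ is a smooth multiple of $\abs u^6$, so its derivatives of order at most
four vanish at $z_0$. By \eqref{eq:square}, at the point $z_0$ we have
$\Phi=\abs h^2$, $\cN\Phi=\bar h\,\cN h$, and
\[
 \cNb\cN\Phi
 =\abs{\cN h}^2+q\,\abs{\cN(hu)}^2+\frac{q(q-1)}2\,\abs{\cN(hu^2)}^2
 \geq\abs{\cN h}^2\,.
\]
The last step is where $q\geq1$ is used.
\end{proof}

\begin{proposition}[Complex rotations]\label{prop:rotation}
For $t\geq0$, one has $\norm{P(Z_t)}_p\leq e^{nt/2}\,\norm{P(X)}_p$. Equivalently,
\eqref{eq:rotation} holds for all $s\in\R$.
\end{proposition}

\begin{proof}
For $t>0$, Lemmas~\ref{lem:flow} and~\ref{lem:pointwise} and Cauchy--Schwarz give
\[
 F'(t)^2\leq\E[\Phi(Z_t)]\;\E\Bigl[\frac{\abs{\cN\Phi}^2}{\Phi}(Z_t)\Bigr]
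 \leq F(t)\,F''(t)\,.
\]
Since $F$ is continuous and positive, $\log F(t)-nqt$ is convex on $[0,\infty)$.
It is also bounded above, because $\Phi(z)\leq C_{P,q}(1+\abs z^2)^{nq}$ and
$\abs{Z_t}^2\leq e^t(\abs X^2+\abs Y^2)$. A convex function that is bounded above
on $[0,\infty)$ is non-increasing, so $F(t)\leq e^{nqt}F(0)$. Applied to
$P/\varepsilon$, this reads
\[
 \E\bigl(\varepsilon^2+\abs{P(Z_t)}^2\bigr)^q
 \leq e^{nqt}\,\E\bigl(\varepsilon^2+\abs{P(X)}^2\bigr)^q\,.
\]
Let $\varepsilon\downarrow0$ and take $p$-th roots.
\end{proof}

\subsection{Cauchy's formula}\label{sec:Cauchy}

This last step is the one in \cite[Section~4.5]{CCLZ}.

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
The random function $U(\zeta)\deq P(X\cos\zeta+Y\sin\zeta)$ is entire, with
$U'(0)=Y\cdot DP(X)$. Conditioning on $X$ shows that
$\norm{U'(0)}_p=m_p\norm{DP}_p$. For $\zeta=\theta+is$,
\[
 X\cos\zeta+Y\sin\zeta
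 =(X\cos\theta+Y\sin\theta)\cosh s+i\,(Y\cos\theta-X\sin\theta)\sinh s\,,
\]
and the two vectors in parentheses are independent standard Gaussians. Hence
Proposition~\ref{prop:rotation} and the bound $\cosh2s\leq e^{2s^2}$ give
$\norm{U(\zeta)}_p\leq e^{n\abs\zeta^2}\norm P_p$. Cauchy's formula on the circle
$\abs\zeta=\rho$ and Minkowski's inequality now yield
\[
 m_p\,\norm{DP}_p\leq\rho^{-1}e^{n\rho^2}\,\norm P_p\,.
\]
The choice $\rho=(2n)^{-1/2}$ proves the first inequality in \eqref{eq:BM}. The
second follows from \eqref{eq:mp}.
\end{proof}

\section{Tightness}

The two test fields below are those of \cite[Section~5.1]{CCLZ}. For the
optimality of the order $\sqrt{n/p}$ in \eqref{eq:BM}, see
\cite[Proposition~5.1]{CCLZ}.

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Let $e_1$ be the first coordinate vector. The field $V=e_1$ has $DV=0$ and
$\delta V=x_1$, so $\alpha\geq m_p\geq\sqrt{p/e}$. The field $V=x_1e_1$ has
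$\E V=0$, $\abs{DV}=1$, and $\delta V=x_1^2-1$. If $g,g'$ are independent standard
Gaussians, then so are $(g\pm g')/\sqrt2$, and therefore
\[
 \beta\geq\norm{g^2-1}_p\geq\frac12\,\norm{g^2-(g')^2}_p
 =\Bigl\lVert\frac{g+g'}{\sqrt2}\cdot\frac{g-g'}{\sqrt2}\Bigr\rVert_p
 =m_p^2\geq\frac pe\,.\qedhere
\]
\end{proof}

\appendix

\section{Analytic tools}\label{app:tools}

For completeness, we verify the two classical estimates with the constants used
above.

\begin{proof}[Proof of Lemma~\ref{lem:BDG}]
By stopping and Fatou's lemma, we may assume that $M$ and $[M]$ are bounded. Put
$Q_t\deq\varepsilon+[M]_t$; in both cases below we let $\varepsilon\downarrow0$ at
the end.

If $1\leq r\leq2$, the process $Q^{r/2-1}$ is non-increasing, so It\^o's formula
gives
\[
 \E[Q_T^{r/2-1}M_T^2]\leq\E\int_0^TQ_t^{r/2-1}\,\dd Q_t\leq2\,\E Q_T^{r/2}\,.
\]
By H\"older's inequality,
\[
 \E\abs{M_T}^r
 \leq\bigl(\E[Q_T^{r/2-1}M_T^2]\bigr)^{r/2}\bigl(\E Q_T^{r/2}\bigr)^{1-r/2}
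 \leq2^{r/2}\,\E Q_T^{r/2}\,.
\]

If $r>2$, let $\lambda\deq\sqrt{r-1}$ and
$y_t\deq(\abs{M_t}-\lambda\sqrt{Q_t})_+$. Then $y_0=0$, and $y^r$ is a $C^2$
function of $(M,Q)$. It\^o's formula gives
\[
 \E y_T^r
 =\E\int_0^T\frac r2\,y_t^{r-2}
   \Bigl(\lambda^2-\frac{\lambda y_t}{\sqrt{Q_t}}\Bigr)\,\dd Q_t\,.
\]
The integrand is positive only when $y_t<\lambda\sqrt{Q_t}$, so it never exceeds
$\frac r2\lambda^rQ_t^{r/2-1}$. Thus $\norm{y_T}_r\leq\lambda\norm{Q_T^{1/2}}_r$.
Since $\abs{M_T}\leq y_T+\lambda Q_T^{1/2}$, we obtain
$\norm{M_T}_r\leq2\lambda\norm{Q_T^{1/2}}_r$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mp}]
We follow the computation in \cite[Appendix~A.2]{CCLZ}. Integration by parts and
H\"older's inequality give $m_p^p=(p-1)\,\E\abs g^{p-2}\leq(p-1)\,m_p^{p-2}$, so
$m_p^2\leq p-1$. Stirling's bound $\Gamma(x)\geq\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ and
the inequality $(1+1/p)^p\geq2$ give
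\[
 m_p^p=\frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Bigl(\frac{p+1}2\Bigr)
 \geq\sqrt{\frac2e}\,\Bigl(\frac{p+1}e\Bigr)^{p/2}
 \geq\Bigl(\frac pe\Bigr)^{p/2}\,.\qedhere
\]
\end{proof}

\end{document}
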